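\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bCx}{\mathbb{C}^{\times}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mb}{\underline{\mathcal{M}}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Yv}{\check{Y}}
\newcommand{\What}{\widehat{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\HF}{HF}

\title[Circle-invariant Lagrangians]{Circle-invariant Lagrangians on mirrors\\ of toric Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan, Pomerleano and Ueda that the wrapped Floer cohomology of the zero-section of a 3-dimensional conic bundle is the ring of regular functions on its mirror. The section is never wrapped. We wrap instead a circle-invariant Lagrangian, whose Floer cohomology with the section is a free module of rank one over the ring in question. The holomorphic triangles which determine this module are given by finite Blaschke products.
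\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short computation of the wrapped Floer cohomology of the zero-section in a conic bundle
\begin{align}
 Y = \{ (w,u,v) \in T \times \bC^2 \mid uv = h(w) \}, \qquad T \coloneqq (\bCx)^2 .
\end{align}
Here $h = \sum_\alpha c_\alpha w^\alpha$ is a Laurent polynomial, and $\alpha$ runs over the lattice points of a two-dimensional convex lattice polygon $\Delta$. We assume that $h$ is general, in the sense that $0$ is a regular value of $h$ and the polynomial attached to each edge of $\Delta$ has simple roots. The mirror $\Yv$ is the complement of an anticanonical divisor in the toric Calabi--Yau 3-fold given by a triangulation of $\Delta$. This pair comes from physics \cite{HIV}, and its SYZ geometry is described in \cite{AAK,CPU,GM}.

All general $h$ with a given $\Delta$ define deformation equivalent conic bundles. As in \cite{CPU}, one specifies the zero-section by taking the coefficients $c_\alpha$ to be positive, which we do from now on. The section SYZ dual to $\cO_{\Yv}$ is then the positive real locus
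\begin{align}
 L_0 = \{ (w,u,v) \in Y \mid w_1, w_2, u \in \bR^{>0} \} \cong \bR^3 .
\end{align}
We give $Y$ its natural finite-type Liouville structure as an affine variety (see Section \ref{sc:Liouville}), and grade it by the volume form $d\log w_1 \wedge d\log w_2 \wedge d\log u$. We prove the following theorem of Chan, Pomerleano and Ueda:

\begin{theorem}[{\cite[Theorem 1.2]{CPU}}] \label{th:main}
The algebra $\HW^*(L_0)$ vanishes in nonzero degrees, and
\begin{align}
 \HW^0(L_0) \cong H^0(\cO_{\Yv})
\end{align}
as $\bC$-algebras.
\end{theorem}

The difficulty is that $L_0$ has to be wrapped both along the base $T$ and along the conics. Triangles can be counted when the wrapped Lagrangians are products, but these products are not cylindrical at infinity. The proof in \cite{CPU} therefore passes to a tropically localized model of $Y$, builds a second Floer theory in which curves are kept from escaping along the fibers by truncating the complexes, and compares it with the standard theory.

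When $\Delta$ is the standard simplex, homological mirror symmetry for $Y$ and its higher-dimensional analogues has since been proved in \cite{Pom,ASy,Gam}. For canonical bundles of toric Fano orbifolds, Fang, Sun and Zhou \cite{FSZ} prove a mirror theorem for microlocal sheaves on a skeleton, and leave open the comparison with the Fukaya category of $Y$. Groman \cite{Gro} constructs a wrapped Floer theory for semi-toric SYZ fibrations and computes it for a section.

Our starting point is that the Lagrangian
\begin{align}
 K = \{ (w,u,v) \in Y \mid w_1, w_2 \in \bR^{>0}, \ |u| = 1 \} \cong \bR^2 \times S^1
\end{align}
has to be wrapped along the base only. Its wrappings are products and are also cylindrical at infinity, so the standard theory applies to them. Equip $K$ with the local system over $\bC[p^{\pm 1}]$ of holonomy $p$. In Section \ref{sc:WFT} we deduce from an exact triangle on the cylinder $T^*S^1$ that $\HW^*(K,L_0)$ is a free $\HW^*(L_0)$-module of rank one. In Section \ref{sc:K} we find a basis of it over $\bC[p^{\pm1}]$.

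In Section \ref{sc:HW} we compute how endomorphisms of $K$ act on this basis. The $u$-coordinate of each triangle involved is a Blaschke product, whose zeros form an arbitrary subset of the zeros of $h(w)$. A triangle in $T$ on which $h$ has $k$ zeros thus contributes $(1+p)^k$, which is the structure constant of $H^0(\cO_{\Yv})$. Since this action commutes with that of $\HW^*(L_0)$, the theorem follows.

Several of the ingredients are borrowed. Binomial structure constants were found by Pascaleff \cite{Pas}, and they are obtained in \cite{CPU} by choosing subsets of the zeros of $h(w)$. Explicit lifts of discs to conic bundles, and symplectic forms which are toric away from the singular fibers, come from \cite{Aur,AAK}. Base Hamiltonians which are linear along the legs of the amoeba are used in \cite{CPU}. Trading a cotangent fiber for a universal local system is an idea from \cite{AbN}. The relation between invariant Lagrangians in $Y$ and Floer theory in the base, with the special role of the holonomy $-1$, is the subject of \cite{LS,CHLL}. What is added here is the reduction of Theorem \ref{th:main} to $K$, which makes tropical localization, the second Floer theory and the comparison theorem unnecessary. We quote only general results of Floer theory, and nothing about conic bundles or mirror symmetry.

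\section{Conic bundles and their mirrors}

Let $N = \pi_1(T) = \bZ^2$. We identify $N \otimes \bR$ and its dual with the Euclidean plane, and write $w = e^{r + i\theta}$ with $r, \theta \in \bR^2$. The curve $h^{-1}(0) \subset T$ is denoted by $Z$.

\subsection{Coordinate ring of the mirror}

For $n, n' \in \bR^2$, set
\begin{align}
 \ell(n) \coloneqq \max_{\alpha \in \Delta} \la \alpha, n \ra, \qquad
 \ell_2(n,n') \coloneqq \ell(n) + \ell(n') - \ell(n+n') \ge 0 .
\end{align}
Let $X$ be the toric variety whose fan is the cone over a coherent unimodular triangulation of $\Delta \times \{1\}$. Its regular functions are spanned by the characters $\chi_{-n,k}$ with $n \in N$ and $k \ge \ell(n)$. By definition, $\Yv \subset X$ is the open set where $p \coloneqq \chi_{0,1} - 1$ is nonzero. Hence $A \coloneqq H^0(\cO_{\Yv})$ is a free module over
\begin{align}
 \Lambda \coloneqq \bC[p^{\pm 1}]
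\end{align}
with basis $\chi_n \coloneqq \chi_{-n,\ell(n)}$, $n \in N$, and
\begin{align} \label{eq:mirror}
 \chi_n \chi_{n'} = (1+p)^{\ell_2(n,n')} \chi_{n+n'} .
\end{align}

\subsection{The Liouville structure} \label{sc:Liouville}

By a \emph{potential} we mean an exhausting strictly plurisubharmonic function $\phi$ on $Y$ which has compact critical set and is invariant under complex conjugation. The squared norm of a closed algebraic embedding $Y \subset \bC^m$ defined over $\bR$ is an example. For large $c$, the set $W = \{ \phi \le c \}$ is a Liouville domain with Liouville form $\lambda = - d\phi \circ J$, where $J$ is the complex structure. Conjugation reverses $\lambda$, so $\lambda|_{L_0} = 0$. The algebra $\HW^*(L_0)$ is defined in the completion $\What$. It does not depend on the potential, by a standard argument recalled in Lemma \ref{lm:potential}. We now choose a convenient one.

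Put $\pi_\alpha(r) \coloneqq c_\alpha e^{\la \alpha, r \ra} / h(e^r)$. These functions are positive and have sum one, and
\begin{align} \label{eq:normalized}
 \frac{h(w)}{h(e^r)} = \sum_\alpha \pi_\alpha(r) e^{i \la \alpha, \theta \ra} .
\end{align}
Let $\sigma \colon T \to [0,1]$ be the absolute value of \eqref{eq:normalized}. Choose a smooth positive function $\kappa$ on $[0,1]$ which is constant near $0$ and is the identity on $[1/2,1]$, and set
\begin{align}
 \psi &\coloneqq \log h(e^r) + \log \kappa(\sigma), \\
 \phi &\coloneqq \frac{C}{2} |r|^2 + \frac12 \log (1 + |u|^2) + \frac12 \log (1 + e^{-2\psi} |v|^2). \label{eq:phi}
\end{align}

\begin{lemma}
If the constant $C$ is large, then $\phi$ is a potential.
\end{lemma}

\begin{proof}
The function is smooth, exhausting and conjugation-invariant. We have $\nabla \log h(e^r) = \sum_\beta \pi_\beta \beta$ and $\nabla \pi_\alpha = \pi_\alpha (\alpha - \sum_\beta \pi_\beta \beta)$. It follows that, in the coordinates $(r,\theta)$, the function $\sigma$ is Lipschitz and $\psi$ has bounded second derivatives.

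To compute the Levi form at a point of $T \times \bC^2$, rescale $v$ by a local holomorphic function of $w$ so that $\psi$ and $d\psi$ vanish at that point. This does not change $\partial\bar\partial\psi$, and gives
\begin{align}
 \partial \bar\partial \log (1 + e^{-2\psi} |v|^2)
 = \frac{dv \wedge d\bar v}{(1+|v|^2)^2} - \frac{2|v|^2}{1+|v|^2} \, \partial \bar\partial \psi .
\end{align}
The last term is uniformly bounded, so $\phi$ is strictly plurisubharmonic for large $C$.

Consider a critical point of $\phi$ on $Y$. Differentiating along $(w, e^a u, e^{-a} v)$, $a \in \bR$, gives $|u| = e^{-\psi}|v|$, and hence $|u|^2 = \sigma/\kappa(\sigma)$. It therefore suffices to bound $r$. If $u \ne 0$, restricting $\phi$ to the locus $|u|^2 = \sigma/\kappa(\sigma)$ shows that $w$ is a critical point of
$\frac{C}{2}|r|^2 + \log ( 1 + \sigma/\kappa(\sigma) )$
on $T \setminus Z$. The second summand has bounded gradient, so $r$ is bounded.

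If $u = v = 0$, then $w$ is a critical point of $|r|^2$ on $Z$. Since the edge polynomials have simple roots, each end of $Z$ is, in suitable monomial coordinates $(y,z)$, a graph $z = z(y)$ over a punctured disc, with $z(y)$ holomorphic and nonzero at $y=0$. There $r = \nu \log|y| + b(y)$, where $\nu \ne 0$ and $b$ is smooth at $0$. The derivative of $|r|^2$ with respect to $\log |y|$ is $2 |\nu|^2 \log|y| + O(1)$, which is nonzero for small $y$.
\end{proof}

We use this potential from now on. Over the open set $U \coloneqq \{ \sigma > 1/2 \} \subset T$ one has $e^{-\psi}|v| = 1/|u|$. Writing $u = e^{r_3 + i\theta_3}$, we see that the part of $Y$ over $U$ is the product $U \times \bCx$, with
\begin{align} \label{eq:toric}
 \phi = \frac{C}{2}|r|^2 + \log (2 \cosh r_3), \qquad
 \lambda = C \la r, d\theta \ra + \tanh (r_3) \, d\theta_3 .
\end{align}
We give $T$ the Liouville form $C \la r, d\theta \ra$. This makes it the cotangent bundle of a 2-torus, and $\Lb_0 \coloneqq \{ \theta = 0 \}$ is a cotangent fiber.

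\section{Wrapped Floer theory} \label{sc:WFT}

\subsection{Standard facts}

Lagrangians are exact, cylindrical at infinity, graded and spin. They may carry local systems of rank one over the coefficient ring, which enter all constructions only as weights attached to discs. For signs and moving boundary conditions we follow \cite{SeB}. We use the following facts.

\begin{enumerate}
\item[(W1)] (\cite{AS}, \cite[Section 3]{GPS1}.)
Let $L^t$, $t \ge 0$, be an isotopy of $L = L^0$ whose boundary at infinity moves by the Reeb flow of some contact form. Then the continuation morphisms $L^t \to L$ are isomorphisms in the wrapped Fukaya category, and $\HW^*(L,L') = \varinjlim_t \HF^*(L^t,L')$. The maps from $\HF^*$ to $\HW^*$ take the triangle product to composition. In a given homotopy class of paths, $\HF^*(L^t,L') \to \HW^*(L,L')$ is bijective once $t$ exceeds the lengths of all Reeb chords from $\partial_\infty L$ to $\partial_\infty L'$ in that class.

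\item[(W2)] (\cite[Section 3]{GPS1}, \cite[Theorem 1.5]{GPS2}.)
An inclusion of Liouville sectors induces a functor of wrapped Fukaya categories. For a sector $V$ there is a functor $\cW(V) \to \cW(V \times T^*[0,1])$, which sends a Lagrangian on which the Liouville form vanishes to its product with a cotangent fiber.

\item[(W3)] (\cite{AbG,AbL}.)
The wrapped Fukaya category of the cotangent bundle of a torus is generated by a fiber. The wrapped Floer cohomology of the fiber over $\bZ$ is the group ring of the fundamental group. It lies in degree $0$, and each group element spans the summand of the corresponding homotopy class.
\end{enumerate}

We work over $\bZ$ in $T$, and over $\Lambda$ in $\What$. Let $R$ be the $\bC$-algebra $\HW^*(L_0)$ of Theorem \ref{th:main}, so that the endomorphism algebra of $L_0$ over $\Lambda$ is $R \otimes \Lambda$.

Each Lagrangian below is defined by giving $\theta \in \bR^2$ as a function of $r$, and so has a preferred lift to the cover induced by the universal cover of $T$. Floer groups therefore split into summands indexed by $n \in N$, and $n$ is additive under products. We call $n$ the \emph{class}. To compute one summand, one needs transversality in that class only.

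\subsection{A free module}

By \eqref{eq:toric}, the form $\lambda$ vanishes on $K = \Lb_0 \times S^1$. We give $K$ the spin structure defined by the framing $(\partial_{r_1}, \partial_{r_2}, \partial_{\theta_3})$, and the local system which weights a counterclockwise turn of $u$ by $p$. Then
\begin{align}
 P \coloneqq \HW^*(K, L_0) = \bigoplus_{n \in N} P_n
\end{align}
is a left module over $R \otimes \Lambda$ by composition.

\begin{proposition} \label{pr:free}
As an $R$-module, $P$ is free on one homogeneous generator, which lies in $P_0$.
\end{proposition}

\begin{proof}
We begin in $T^*S^1$. By (W3), an object of $\cW(T^*S^1)$ is determined by the module which it defines over the endomorphism algebra $\Lambda[z^{\pm1}]$ of a fiber. The zero-section with holonomy $p$ meets the fiber once, so its module is a copy of $\Lambda$. The element $z$ acts by $\pm p^{\pm1}$, the signs depending on conventions, because the single triangle which computes this action runs once around the zero-section. Thus, up to a shift, the zero-section is the cone of the endomorphism $s - p$ of the fiber, where $s = \pm z^{\pm 1}$ is invertible and defined over $\bZ$.

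Let $D \subset \bR^2$ be a small square around $0$, with rounded corners. Since $\sigma$ is Lipschitz and equals $1$ on $\Lb_0$, the set $\{ \theta \in D \}$ lies in $U$. By \eqref{eq:toric}, the functions $(Cr, \tanh r_3)$ identify the part of $W$ over this set with a fiberwise star-shaped neighborhood of the zero-section in $T^*(D \times S^1)$, preserving Liouville forms. On completing, we get an inclusion of sectors
\begin{align}
 T^*D \times T^*S^1 \hookrightarrow \What .
\end{align}
Now (W2) gives a functor $\cW(T^*S^1) \to \cW(\What)$ which sends the fiber to $L_0$ and the zero-section to $K$. All morphisms in its image have class $0$, since $D$ is contractible. Hence $K$ is, up to a shift, the cone of $s - p \colon L_0 \to L_0$ for a unit $s \in R$ of degree $0$.

Applying $\HW^*(-,L_0)$ gives a long exact sequence of left $R$-modules
\begin{align}
 \cdots \to R[p^{\pm1}] \xrightarrow{\ \cdot (s-p) \ } R[p^{\pm1}] \to P \to \cdots .
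\end{align}
Right multiplication by $s - p$ is injective, as one sees from the highest power of $p$. Its cokernel is identified with $R$ by $a p^j \mapsto a s^j$. So $P$ is freely generated by the image of $1$.
\end{proof}

\section{Circle-invariant Lagrangians} \label{sc:K}

\subsection{Wrapping in the base}

We wrap $\Lb_0$ in such a way that it never leaves $U$. Let $\nu_1, \dots, \nu_m$ be the outward unit normals to the edges of $\Delta$, in cyclic order. For a lattice point $\alpha \in \Delta$, the cone
\begin{align}
 C_\alpha \coloneqq \{ r \in \bR^2 \mid \la \alpha, r \ra = \ell(r) \}
\end{align}
is either zero, or spanned by one $\nu_j$, or spanned by two consecutive ones.

The polygon $\{ r \mid \la \nu_j, r \ra \le 1 \text{ for all } j \}$ is circumscribed about the unit circle, and $\nu_j$ is an interior point of its $j$-th edge. Round its corners slightly to obtain a convex body $Q$ with smooth boundary. Let $g$ be the convex function, positively homogeneous of degree one, such that $Q = \{ g \le 1 \}$. We have $\nabla g = \nu_j$ near the ray through $\nu_j$, and the direction of $\nabla g$ turns monotonically from $\nu_j$ to $\nu_{j+1}$ between consecutive rays. Therefore
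\begin{align} \label{eq:adapted}
 \nabla g \text{ maps a conic neighborhood of } C_\alpha \setminus \{0\} \text{ into } C_\alpha .
\end{align}
Put $\|n\| \coloneqq \max_{r \in Q} \la n, r \ra$. This function is subadditive, though not necessarily even, and $\| \nabla g \| = 1$.

Let $\rho$ be a large number and $B \coloneqq \{ g \le \rho + 2 \}$. Let $H$ be the composition of $g$ with a smooth convex function which is constant on $[0,\rho]$ and is the identity on $[\rho+2, \infty)$. Then $H$ is smooth and convex. Choose a compactly supported function $E$ on $\bR^2$ whose Hessian is positive definite on $B$, and scale it down until
\begin{align} \label{eq:E}
 \| {-\nabla E} \| < 1 \qquad \text{and} \qquad 2\pi | \la \alpha, \nabla E \ra | < 1/8 \quad \text{for all } \alpha \in \Delta .
\end{align}
For $t \ge 0$, define
\begin{align}
 F_t \coloneqq t H + \frac{t}{1+t} E, \qquad
 \Lb_t \coloneqq \{ \theta = 2\pi \nabla F_t(r) \} \subset T .
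\end{align}
Fix a round disc $B'$ centered at $0$ whose interior contains $B$ and the support of $E$. The exact Lagrangians $\Lb_t$ are cylindrical near and beyond $\partial B'$, where $F_t = tg$. For $t > t'$, the points of $\Lb_t \cap \Lb_{t'}$ of class $n$ are the solutions of $\nabla (F_t - F_{t'}) = n$.

\begin{lemma} \label{lm:base}
The following hold if $\rho$ is large.
\begin{enumerate}
\item For every $t \ge 0$ one has $\sigma \ge 3/4$ on $\Lb_t$.
\item There are continuous branches $a_t$ of $\frac{1}{2\pi} \arg h$ on $\Lb_t$ such that, for $t > t'$, one has $a_t - a_{t'} = \ell(n)$ at each point of $\Lb_t \cap \Lb_{t'}$ of class $n$.
\item If $\|n\| < t - t' - 1$, then $\Lb_t \cap \Lb_{t'}$ has exactly one point of class $n$, and the intersection is transverse there.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\nabla H(r) \notin C_\alpha$. Then $g(r) > \rho$, and $r$ lies outside the neighborhood in \eqref{eq:adapted}. By homogeneity and compactness, $\la \alpha, r \ra \le \ell(r) - \delta g(r)$ for some $\delta > 0$ independent of $r$ and $\rho$. Since $h(e^r) \ge e^{\ell(r)} \min_\beta c_\beta$, this gives $\pi_\alpha(r) = O(e^{-\delta \rho})$. We take $\rho$ so large that, for each $r$, the sum of $\pi_\alpha(r)$ over all such $\alpha$ is less than $1/16$. The remaining $\alpha$ satisfy $\la \alpha, \nabla H \ra = \ell(\nabla H)$. By \eqref{eq:normalized} and \eqref{eq:E},
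\begin{align}
 \left| \frac{h(w)}{h(e^r)} - e^{2\pi i t \, \ell(\nabla H(r))} \right| \le \frac18 + \frac{2}{16} = \frac14
 \qquad \text{on } \Lb_t .
\end{align}
This proves (1), and gives a branch $a_t$ with $|a_t - t \, \ell(\nabla H)| < 1/8$. At an intersection point of class $n$ we have $|\ell(n) - (t-t') \ell(\nabla H)| < 1/8$ by \eqref{eq:E}. The integers $a_t - a_{t'}$ and $\ell(n)$ thus differ by less than $3/8$, which proves (2).

For (3), the function $F_t - F_{t'} - \la n, \cdot \ra$ tends to $+\infty$ at infinity, because $\la n, r \ra \le \|n\| g(r)$. So it has a critical point. There is none outside $B$, where $\| \nabla (F_t - F_{t'}) \| > t - t' - 1$. On the convex set $B$ its Hessian is positive definite, so the critical point is unique and nondegenerate.
\end{proof}

\subsection{Generators}

By Lemma \ref{lm:base}(1) and \eqref{eq:toric}, the products
\begin{align}
 K_t \coloneqq \Lb_t \times S^1 \subset U \times \bCx \subset Y
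\end{align}
form an exact Lagrangian isotopy of $K = K_0$, along which we carry the brane structure. We take $W$ so large that its interior contains all points of $U \times S^1$ with $r \in B'$. Then every $K_t$ is cylindrical near and beyond $\partial W$.

Outside $W$, the isotopy is generated by the Hamiltonian $2\pi C g(r)$. This function is positive and homogeneous of degree one for the Liouville flow near the compact set $\partial W \cap \{ \sigma \ge 3/4, \ |u| = 1 \}$, which contains all the Legendrians $K_t \cap \partial W$. Extend it from a neighborhood of that set to a positive function on $\partial W$, and divide $\lambda|_{\partial W}$ by the extension. This gives a contact form whose Reeb flow carries $\partial_\infty K$ to $\partial_\infty K_t$ in time $t$. A chord of class $n$ from $\partial_\infty K$ to $\partial_\infty L_0$ has length $\|n\|$, since its length $t$ satisfies $t \nabla g(r) = n$. The same statements hold for $\Lb_t$ in $T$. Hence (W1) applies to both isotopies.

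Fix $\tau > 1$ such that no positive integer multiple of $\tau$ has the form $\|n\|$ with $n \in N$. From now on $t$ and $t'$ lie in $\tau \bZ^{\ge 0}$, so that distinct $\Lb_t$ are disjoint at infinity.

Let $\|n\| < t - t' - 1$. By (W1) and (W3), the class $n$ summand of $\HF^*(\Lb_t, \Lb_{t'})$ maps isomorphically onto
\begin{align}
 \bZ z^n \subset \bZ[N] = \HW^*(\Lb_0) .
\end{align}
So the point in Lemma \ref{lm:base}(3) has degree $0$. We orient it so that it maps to $z^n$.

For $\|n\| < t - 1$, the only point of $K_t \cap L_0$ of class $n$ is the product of such a point with $1 \in S^1 \cap \bR^{>0}$. We fix an orientation of the second factor once and for all, and use the product orientation. By (W1), the resulting element $x_n^t \in P$ satisfies
\begin{align} \label{eq:basis}
 P_n = \Lambda x_n^t \cong \Lambda .
\end{align}
The gradings are also products, so all $x_n^t$ have the same degree.

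\section{Wrapped Floer cohomology ring of $L_0$} \label{sc:HW}

The main step is the following:

\begin{proposition} \label{pr:product}
Let $t > t' > 0$ and $\|n\| < t - t' - 1$. Then the $R \otimes \Lambda$-module $P$ has an endomorphism $\Theta$ such that
\begin{align}
 \Theta (x_{n'}^{t'}) = (1+p)^{\ell_2(n,n')} \, x_{n+n'}^{t}
 \qquad \text{whenever } \|n'\| < t' - 1 .
\end{align}
\end{proposition}

\subsection{Triangles in the base}

Fix $t$, $t'$, $n$ and $n'$ as in the proposition. As the domain of a triangle we take the half-disc
\begin{align}
 \Sigma \coloneqq \{ \zeta \in \bC \mid |\zeta| \le 1, \ \operatorname{Im} \zeta \ge 0 \}
\end{align}
with corners $1$, $i$ and $-1$. Let $\Mb$ be the space of holomorphic triangles $w \colon \Sigma \to T$ which send the arc from $1$ to $i$ into $\Lb_t$, the arc from $i$ to $-1$ into $\Lb_{t'}$, and the diameter into $\Lb_0$. The corners $i$, $-1$ and $1$ are required to go to the intersection points of classes $n$, $n'$ and $n+n'$.

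To achieve transversality without changing the complex structure, we let the boundary condition move along the first arc. At the point $\zeta$ we replace $F_t$ by $F_t + f_\zeta$, where $f$ is a small function with compact support in the product of the open arc and the interior of $B'$. The boundary conditions still lie in $U$, and the branch $a_t$ extends to them.

\begin{lemma} \label{lm:triangles}
For generic $f$, the space $\Mb$ consists of finitely many regular triangles, and their signed count is $1$. For each $w \in \Mb$, the function $h \circ w$ has exactly $\ell_2(n,n')$ zeros. They are simple and lie in the interior of $\Sigma$.
\end{lemma}

\begin{proof}
Near a corner, $w$ lies over the interior of $B'$. Variations of $f$ therefore produce arbitrary variations of the boundary condition along an open arc. An element of the cokernel of the linearized problem, with $f$ allowed to vary, must vanish on that arc, and so vanishes by unique continuation. The same holds if we allow only variations of $w$ whose 1-jet vanishes at a given interior point; the only change is that elements of the cokernel may have a pole there. Hence the universal moduli space is smooth, and evaluation of the 1-jet at an interior point is a submersion.

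The index of the problem is $0$. A multiple zero of $h \circ w$ is a condition of real codimension four on the 1-jet, whereas $\Sigma$ has dimension two. By the Sard--Smale theorem, for generic $f$ all triangles are regular and all zeros are simple.

By Lemma \ref{lm:max}, the triangles stay in a compact set and compute the product in $T$. Their signed count is $1$ because $z^{n'} z^n = z^{n+n'}$.

Finally, $h \circ w$ does not vanish on $\partial \Sigma$, and its winding number there can be read off from the branches $a_t$, $a_{t'}$ and $a_0$ on the three sides. By Lemma \ref{lm:base}(2), it equals
\begin{align}
 (a_t - a_{t'})(w(i)) + (a_{t'} - a_0)(w(-1)) - (a_t - a_0)(w(1)) = \ell_2(n,n') .
\end{align}
The argument principle completes the proof.
\end{proof}

\subsection{Calculation of the product}

Let $\cM$ be the space of holomorphic triangles $y = (w,u,v) \colon \Sigma \to Y$ such that
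\begin{align} \label{eq:lift}
 w \in \Mb, \qquad |u| = 1 \text{ on the semicircle}, \qquad u > 0 \text{ on the diameter} .
\end{align}
These are the triangles with sides on $K_t$ (moved by $f$), $K_{t'}$ and $L_0$, in the given classes. The class $n$ part of $K_t \cap K_{t'}$ is a single circle $\Gamma$, along which the intersection is clean, and the corner $i$ may go to any point of $\Gamma$. By Lemma \ref{lm:max}, the space $\cM$ is unchanged if we replace $Y$ by $\What$, equipped with any compatible extension of $J|_W$ which is cylindrical at infinity.

\begin{lemma} \label{lm:Blaschke}
The elements of $\cM$ over $w \in \Mb$ correspond bijectively to the subsets $S$ of the zero set of $h \circ w$. The triangle corresponding to $S$ has weight $p^{|S|}$.
\end{lemma}

\begin{proof}
Reflect $u$ across the diameter. By \eqref{eq:lift}, we obtain a holomorphic function on the unit disc which has modulus one on the boundary, that is, a finite Blaschke product. Its zeros come in conjugate pairs, and it is positive on $[-1,1]$. Hence
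\begin{align} \label{eq:Blaschke}
 u(\zeta) = \prod_{b \in S} \frac{(\zeta - b)(\zeta - \bar b)}{(1 - \bar b \zeta)(1 - b \zeta)},
\end{align}
where $S$ is the zero divisor of $u$ in $\Sigma$. Conversely, every such product satisfies the conditions on $u$ in \eqref{eq:lift}. Since $h \circ w$ has simple zeros, $v = (h \circ w)/u$ is holomorphic exactly when $S$ is a subset of them. Along the semicircle, \eqref{eq:Blaschke} starts and ends at $1$ and makes $|S|$ turns.
\end{proof}

\begin{lemma} \label{lm:sign}
Every $y = (w,u,v) \in \cM$ is regular. Its sign is that of $w$, up to a factor $\pm1$ which does not depend on $y$ or $n'$.
\end{lemma}

\begin{proof}
Since $uv$ has simple zeros, $y$ avoids the locus $u = v = 0$. Away from that locus, $Y \to T$ is a submersion, and its vertical tangent bundle is trivialized by the holomorphic vector field $u \partial_u - v \partial_v$. We obtain an exact sequence of holomorphic bundles
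\begin{align} \label{eq:sequence}
 0 \to \cO_\Sigma \to y^* \mathcal{T}_Y \to w^* \mathcal{T}_T \to 0,
\end{align}
where $\mathcal{T}$ denotes the tangent bundle. The boundary condition induced on $\cO_\Sigma$ is $i\bR$ on the whole semicircle and $\bR$ on the diameter, with no constraint at the corner $i$. The resulting operator $D_0$ does not depend on $y$. It is the linearized operator of the constant strip at the transverse intersection point $1 \in S^1 \cap \bR^{>0}$, and so is invertible.

Near $\partial\Sigma$, the product structure of $U \times \bCx$ splits \eqref{eq:sequence}, together with the boundary conditions and their framings. The framing vector $\partial_{\theta_3}$ of $K_t$ and $K_{t'}$ is the constant section $i$ of $\cO_\Sigma$. Extend this splitting smoothly over $\Sigma$. The linearized operator $D_y$ becomes block triangular, with invertible diagonal entries $D_0$ and $D_w$. Hence $D_y$ is invertible.

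Scaling the off-diagonal entry to zero deforms $D_y$ to $D_w \oplus D_0$ through invertible operators, with fixed boundary conditions and spin structures. Our generators have product orientations, and those in the base have even degree. So the sign of $y$ is the sign of $w$ times a sign determined by $D_0$.
\end{proof}

It remains to check that a corner on $\Gamma$ represents a morphism from $K_t$ to $K_{t'}$. This is the usual construction of Piunikhin--Salamon--Schwarz type \cite{PSS}. For the analysis at a clean intersection, including orientations, see \cite{Poz,Sch}.

\begin{lemma} \label{lm:clean}
There is an element $e \in \HF^*(K_t, K_{t'})$ of class $n$, independent of $n'$, such that the coefficient of $x_{n+n'}^t$ in $x_{n'}^{t'} \circ e$ is the count of $\cM$ with signs and weights.
\end{lemma}

\begin{proof}
Choose a compactly supported Hamiltonian isotopy from $K_t$ to a Lagrangian $K'$ transverse to $K_{t'}$ and $L_0$. Count rigid strips with one side on $K_{t'}$ and the other on the moving Lagrangian, whose input end converges to an arbitrary point of $\Gamma$. The spin structures and local systems of $K_t$ and $K_{t'}$ agree along $\Gamma$, so these strips have signs and weights.

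There are no bubbles, by exactness. A strip breaking off at the input would join $\Gamma$ to itself, since $\Gamma$ is the whole intersection in class $n$. It would have zero area, so no such breaking occurs. The count is therefore a cocycle, and defines $e \in \HF^*(K', K_{t'}) \cong \HF^*(K_t, K_{t'})$.

Take a triangle defining the product for $(K', K_{t'}, L_0)$. Glue one of the above strips to its input, and glue a strip defining the isomorphism $\HF^*(K', L_0) \cong \HF^*(K_t, L_0)$ to its output. Both gluings take place at transverse intersection points. They show that the required coefficient counts triangles with a corner on $\Gamma$, along whose first side the boundary condition moves from $K_t$ to $K'$ and back. Deform this boundary condition to the one given by $f$, and the almost complex structure to the one defining $\cM$. By the same area argument, no strip breaks off at any of the three corners. Since $\cM$ is regular, the two counts agree.
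\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:product}]
By (W1), the element $e$ defines an endomorphism of $K$ in the wrapped category. Precomposition with it is an endomorphism $\Theta$ of the $R \otimes \Lambda$-module $P$. By Lemmas \ref{lm:triangles}--\ref{lm:clean}, after changing the sign of $e$ if necessary, the coefficient of $x_{n+n'}^t$ in $\Theta(x_{n'}^{t'})$ is
\begin{align}
 \sum_{w \in \Mb} \operatorname{sign}(w) \sum_{S \subset (h \circ w)^{-1}(0)} p^{|S|} = (1+p)^{\ell_2(n,n')} .
\end{align}
There are no other terms, by \eqref{eq:basis}.
\end{proof}

\subsection{The ring isomorphism}

\begin{proof}[Proof of Theorem \ref{th:main}]
The module $P$ is nonzero and lies in a single degree. By Proposition \ref{pr:free} the same is true of $R$, and this degree is $0$ because $R$ is unital.

We first remove the dependence of the bases on $t$. Let $t > t' > 0$, and take $\Theta$ from Proposition \ref{pr:product} with $n = 0$. By \eqref{eq:basis}, we have $x_0^t = \mu x_0^{t'}$ for a unit $\mu \in \Lambda$. The $R$-linear map $\Theta - \mu$ vanishes on $P_0$, which contains a generator of $P$. Hence $\Theta = \mu$, so that $x_{n'}^t = \mu x_{n'}^{t'}$ whenever $\|n'\| < t' - 1$. Multiply each family $(x_n^t)_n$ by a single unit to make $x_0^t$ independent of $t$. Then every $x_n \coloneqq x_n^t$ is independent of $t$, and Proposition \ref{pr:product} remains true after rescaling $\Theta$.

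Identify $P$ with $A$ as a $\Lambda$-module by $x_n \mapsto \chi_n$. Given $n \in N$ and a finite subset of $P$, choose first $t'$ and then $t$ large. By Proposition \ref{pr:product} and \eqref{eq:mirror}, multiplication by $\chi_n$ agrees on that subset with an $R$-linear map. Taking the subset to be $\{x, ax\}$ for $x \in P$ and $a \in R$, we see that multiplication by $\chi_n$ commutes with $R$. Thus $R$ acts on $P = A$ by $A$-linear maps, which gives a homomorphism of $\bC$-algebras
\begin{align}
 \Phi \colon R \to \operatorname{End}_A(A) = A .
\end{align}
By Proposition \ref{pr:free}, there is $x \in A$ such that $a \mapsto \Phi(a) x$ is a bijection from $R$ to $A$. Its image contains $1$, so $x$ is a unit. Therefore $\Phi$ is an isomorphism.
\end{proof}

\section{Appendix}

We recall two standard arguments in the forms used above.

\subsection{Change of potential}

The following is the Lagrangian version of the invariance of symplectic cohomology for Stein manifolds of finite type; compare \cite{SeS}. We use the restriction maps of \cite{AS}. For a Liouville subdomain and a Lagrangian on which the Liouville form vanishes, these are homomorphisms of graded algebras. They are compatible with nested inclusions and with deformations, and are bijective when the two domains differ by a collar.

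\begin{lemma} \label{lm:potential}
Any two potentials $\phi_1$ and $\phi_2$ give isomorphic graded algebras $\HW^*(L_0)$.
\end{lemma}

\begin{proof}
Put $\phi_3 = \phi_1$ and $\phi_4 = \phi_2$. Choose $W_k = \{ \phi_k \le d_k \}$ successively, with $d_k$ above all critical values and $W_{k-1} \subset \{ \phi_k < d_k - 1 \}$. For $1 \ll b_1 \ll \dots \ll b_4$, let $\varphi$ be a regularized maximum of the four functions $b_k (\phi_k - d_k + 1)$. It is strictly plurisubharmonic and conjugation-invariant, and it equals the $k$-th function near $\partial W_k$. Thus $-d\varphi \circ J$ makes the $W_k$ nested Liouville domains, and vanishes on $L_0$. Let
\begin{align}
 R_4 \to R_3 \to R_2 \to R_1
\end{align}
be the restriction maps between the wrapped Floer algebras of $L_0 \cap W_k$.

For $k = 1,2$, linear interpolation from $\varphi$ to $\phi_k$ deforms $W_k \subset W_{k+2}$ to a pair of Liouville domains differing by a collar, through forms vanishing on $L_0$. So $R_{k+2} \to R_k$ is an isomorphism, and both are the algebra defined by $\phi_k$. It follows that $R_3 \to R_2$ is both injective and surjective.
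\end{proof}

\subsection{Maximum principle}

The next lemma is the unperturbed case of \cite[Lemma 7.2]{AS}. We apply it to $W$ inside $Y$ and $\What$, and to $\{ r \in B' \}$ inside $T$ with the function $\frac{C}{2}|r|^2$.

\begin{lemma} \label{lm:max}
Let $V$ be a compact domain in an exact symplectic manifold with primitive $\lambda$ and compatible almost complex structure $J$. Suppose that, near its boundary, $V$ is a regular sublevel set $\{ \phi \le c \}$ and $\lambda = -d\phi \circ J$ on $V$. Let $y$ be a $J$-holomorphic polygon with corners in the interior of $V$. Suppose that its boundary conditions are fixed Lagrangians on which $\lambda$ vanishes, outside a compact subset of the interior of $V$. Then $y$ is contained in $V$.
\end{lemma}

\begin{proof}
Lower $c$ slightly so that $y$ and its boundary are transverse to $\partial V$. If $y$ leaves $V$, let $\Sigma'$ be the part of the domain which is mapped outside the interior of $V$. By Stokes' theorem,
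\begin{align}
 0 \le \int_{\Sigma'} y^* d\lambda = - \int_{y^{-1}(\partial V)} d(\phi \circ y) \circ j,
\end{align}
where $j$ is the complex structure of the domain. The curve $y^{-1}(\partial V)$ is nonempty. If $\xi$ is a positively oriented tangent vector to it, then $j\xi$ points into $\Sigma'$, so $d(\phi \circ y)(j\xi) > 0$. The right-hand side is therefore negative, a contradiction.
\end{proof}

\end{document}
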